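\documentclass{llncs}

\usepackage{stmaryrd}
\usepackage{amssymb,amsmath}
\usepackage{mdframed}

\newcommand{\qres}{\mbox{\sf Q-res}}
\newcommand{\qures}{\mbox{\sf QU-res}}
\newcommand{\qdres}{\mbox{\sf Q(D)-res}}
\newcommand{\ldqres}{\mbox{\sf LDQ-res}}
\newcommand{\ldqures}{\mbox{\sf LDQU-res}}
\newcommand{\ldqupres}{\mbox{\sf LDQU$^+$-res}}
\newcommand{\IR}{\mbox{\sf IR-calc}}
\newcommand{\IRs}{\mbox{\sf IR-calc$(\sigma_v)$}}
\newcommand{\IRM}{\mbox{\sf IRM-calc}}
\newcommand{\Rfo}{\ensuremath{\mathsf{R}_1}}
\newcommand{\Sk}{\ensuremath{\mathit{Sk}}}
\newcommand{\EPR}{\ensuremath{\mathit{EPR}}}
\newcommand{\Axiom}{\textsf{Axiom}}
\newcommand{\Res}{\textsf{Res}}
\newcommand{\Inst}{\textsf{Inst}}
\newcommand{\Merge}{\textsf{Merge}}
\newcommand{\Red}{\ensuremath{\forall\mathsf{R}}}
\newcommand{\inst}{\mathsf{inst}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}

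\title{On Separating First-Order Resolution\\ from Calculi for QBFs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A quantified Boolean formula (QBF) can be refuted by translating it
into first-order clauses and applying resolution. Egly showed that
this method polynomially simulates QU-resolution and the instantiation
calculus \IR, and that none of eight resolution calculi for QBFs
polynomially simulates it. His separation rests on Haken's lower bound
for the pigeonhole formulas. We give a proof which needs no
propositional lower bound. For a small variant of the squared equality
formulas, one substitution yields a short first-order tree refutation,
and one counting argument shows that all eight calculi need $2^n/n^2$
clauses. The two simulations receive a common proof of a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

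Resolution has been carried over to quantified Boolean formulas (QBFs)
in two ways. Reduction calculi delete a universal literal when nothing
in its clause depends on it \cite{KKF95,VG12,ZM02,BJ12,BWJ14,SS14}.
Instantiation calculi replace universal variables by truth values and
record these values in annotations \cite{BCJ14}. Alternatively, one can
translate the QBF into first-order logic \cite{SLB12} and use
first-order resolution (\Rfo).

Egly \cite{Egly16} compared these approaches. His main result has two
parts. First, \Rfo{} with a translation polynomially simulates \qures{}
and \IR{} (Theorems~1 and~2 there). Second, neither these calculi nor
six related ones polynomially simulate \Rfo{} with a translation
(Theorem~3 there). For the separation, he conjoins the pigeonhole
formula with a clausal encoding of its negation over fresh universal
variables. First-order unification matches the two copies. A QBF
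calculus keeps them apart and, being sound, has to refute the first
copy propositionally. The lower bound then comes from Haken's theorem
\cite{Haken85}.

A much simpler formula exhibits the same gap. In the equality formulas
of Beyersdorff, Blinkhorn and Hinde \cite{BBH19}, the universal player
wins by copying $n$ existential variables, and in \Rfo{} copying is a
substitution. We use a variant of the \emph{squared} equality formulas
of Beyersdorff, Blinkhorn and Mahajan \cite{BBM21}, who showed them to
be hard for \qures, \IR{} and reductionless long-distance resolution.
Here we also have to deal with the strongest calculi, \ldqupres{} and
\IRM. Earlier lower bounds for these two which avoid propositional
hardness use a different family for each calculus \cite{BCJ15,MS24} or
rely on lower bounds for monotone circuits \cite{BCMS17}.

\smallskip
\noindent
\emph{Contributions.}
\vspace*{-0.5em}
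\begin{enumerate}
\item We prove the separation (Theorem~\ref{thm:sep}) with one family
  and one argument for all eight calculi. For every assignment we
  follow a path through the refutation and find a clause which reveals
  all but two of its bits. Counting such bottleneck clauses is Haken's
  idea, but we use neither his theorem nor any other lower bound.
  Soundness and strategy extraction theorems are not needed either.

\item Our first-order refutations have tree form under both
  translations. In particular, we separate \IRs{} from \Rfo{} with the
  EPR translation. This case is stated in \cite{Egly16}, but the family
  shown there to be hard for the former is also hard for the latter.

\item We prove both simulations at once (Theorem~\ref{thm:sim}). For
  \IR, the argument is essentially that of \cite{Egly16} and of
  Beyersdorff, Chew, Schmidt and Suda \cite{BCSS16}. It covers \qures{}
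  as well, which replaces the separate induction on unifiers in
  \cite{Egly16}. A short form of Robinson's lifting argument
  \cite{Rob65} takes the place of the theorem on subsumption cited
  there from \cite{Eder92}.
\end{enumerate}

\noindent
\emph{Structure.} Sections~\ref{sec:prel}--\ref{sec:calculi} fix the
notation, the translations and the calculi. The simulations are proved
in Sect.~\ref{sec:sim} and the separation in Sect.~\ref{sec:sep}. We
close with an open problem.

\section{Preliminaries}\label{sec:prel}

All QBFs are closed and prenex, with a matrix consisting of
non-tautological clauses. The words \emph{left} and \emph{right} refer
to the quantifier prefix. Clauses are sets of literals, so duplicates
disappear at once, and $\Box$ is the empty clause. For a Boolean
variable $y$, we write $[y\neq 0]$ for the literal $y$ and $[y\neq 1]$
for $\neg y$.

Substitutions are written in postfix form. Two unifiable first-order
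literals have a \emph{most general unifier} (mgu) $\mu$, meaning that
each of their unifiers has the form $\mu\theta'$ \cite{Rob65}.

The \emph{size} of a refutation is its number of symbol occurrences,
including those of the refuted formula. A refutation has \emph{tree
form} if no clause occurrence serves twice as a premise. A calculus
\emph{polynomially simulates} another one if every refutation in the
latter has a counterpart in the former, for the same QBF, which is at
most polynomially larger.

\section{Two translations into first-order logic}\label{sec:trans}

We recall the translations from \cite{SLB12,Egly16}. For an existential
variable $e$, let $\dep(e)$ list the universal variables left of $e$.
The Skolem translation \Sk{} treats each universal variable $u$ as an
object variable and puts
\[
\tr{u}=p(u), \qquad \tr{e}=p(f_e(\dep(e))).
\]
The translation \EPR{} differs only in putting $\tr{e}=p_e(\dep(e))$
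when $\dep(e)$ is non-empty. Under both translations, an outermost
existential variable $e$ thus becomes $p(f_e)$ with a constant $f_e$.

Clauses are translated literal by literal. The translation of a QBF
consists of its translated clauses and the two units $p(f_1)$ and
$\neg p(f_0)$. We read a partial truth assignment $\tau$ to universal
variables also as the substitution $u\mapsto f_{\tau(u)}$. Every
argument below applies verbatim to both translations.

\section{Resolution calculi}\label{sec:calculi}

\begin{figure}[t]
\begin{mdframed}
For each universal variable $u$, a clause contains at most one of $u$,
$\neg u$ and the merged literal $u^*$.
\begin{description}
\item[\Axiom.] Derive a clause of the matrix.
\item[\Res.] From $y\lor C_1$ and $\neg y\lor C_2$ derive
  $C_1\lor C_2$, unless it contains complementary existential
  literals. A universal variable $u$ which occurs in both $C_1$ and
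  $C_2$, other than as the same unmerged literal, must be right of the
  pivot $y$ and is merged into $u^*$.
\item[\Red.] Delete $u$, $\neg u$ or $u^*$ from a clause in which no
  existential variable depends on $u$.
\end{description}
\end{mdframed}
\caption{Rules covering the reduction calculi}\label{fig:red}
\end{figure}

The rules in Fig.~\ref{fig:red} define \ldqupres{} \cite{BWJ14} when
``depends on'' means ``is right of''. The calculi \ldqres{} and
\ldqures{} restrict the rule \Res. Forbidding merges gives \qures, and
forbidding universal pivots as well gives \qres.

The calculus \qdres{} is \qres{} with dependence given by a scheme $D$.
Egly takes it from \cite{SS14}, and we admit the schemes used there:
the trivial, the standard and the (reflexive) resolution-path scheme.
Each contains all resolution-path dependencies. We need only the
following special case of this property, and any other scheme which has
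it is admitted too.
\begin{itemize}
\item[(D)] Let $e$ and $z$ be distinct existential variables right of
  a universal variable $u$. If each of $\{u,e\}$, $\{\neg u,z\}$ and
  $\{\neg z,\neg e\}$ is contained in a clause of the matrix, then $e$
  depends on $u$.
\end{itemize}

\begin{figure}[t]
\begin{mdframed}
\begin{description}
\item[\Axiom.] For a clause of the matrix, derive $\inst(\tau,C)$,
  where $C$ is its existential part with empty annotations and $\tau$
  is the smallest assignment falsifying its universal literals.
\item[\Inst.] From $C$ derive $\inst(\tau,C)$, where $\tau$ has values
  in $\{0,1\}$.
\item[\Res.] From $e^{\tau\cup\xi}\lor C_1$ and
  $\neg e^{\tau\cup\eta}\lor C_2$ derive
  $\inst(\eta,C_1)\lor\inst(\xi,C_2)$, where $\tau,\xi,\eta$ have
  pairwise disjoint domains and $\tau$ has values in $\{0,1\}$.
\item[\Merge.] From $C\lor\ell^{\mu}\lor\ell^{\nu}$, where $\mu$ and
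  $\nu$ have the same domain, derive $C\lor\ell^{\xi}$. Here $\xi$ is
  $\mu$ with the value $*$ wherever $\mu$ and $\nu$ differ.
\end{description}
\end{mdframed}
\caption{Rules covering the instantiation calculi}\label{fig:inst}
\end{figure}

The instantiation calculi \cite{BCJ14} work with existential literals
$\ell^\mu$, where the \emph{annotation} $\mu$ is a partial map from the
universal variables left of $\ell$ to $\{0,1,*\}$. The operation
$\inst(\tau,C)$ extends the annotation of each literal in $C$ by the
values of $\tau$ on those variables left of the literal which have no
value yet. Figure~\ref{fig:inst} defines \IRM. Omitting \Merge{} and
requiring $\xi$ and $\eta$ to be empty gives \IR.

Egly's calculus \IRs, written $\IR(P,M,\sigma_v)$ in \cite{Egly16},
first chooses a substitution $\sigma_v$ which maps some universal
variables $u$ to existential variables left of $u$. It applies
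$\sigma_v$ to all clauses of the matrix and then proceeds like \IR.

The calculus \Rfo{} has two rules. Factoring derives $C\mu$ from $C$,
where $\mu$ is an mgu of two literals of $C$. Resolution takes
variable-disjoint variants $C\ni K$ and $C'\ni\neg L$ of two clauses,
with an mgu $\mu$ of the atoms $K$ and $L$, and derives
$(C\mu\setminus\{K\mu\})\cup(C'\mu\setminus\{\neg L\mu\})$.

It is easier to choose substitutions by hand, as in \cite{BCSS16}. An
\emph{instance refutation} is a sequence of clauses ending in $\Box$ in
which every clause is (i) an input clause, (ii) an instance of an
earlier clause, or (iii) of the form
$(C_1\setminus\{A\})\cup(C_2\setminus\{\neg A\})$ for earlier clauses
$C_1\ni A$ and $C_2\ni\neg A$.

\begin{lemma}\label{lem:lift}
An instance refutation can be turned into an \Rfo{} refutation with at
most polynomial growth in size. Tree form is preserved.
\end{lemma}

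\begin{proof}
For each clause $C$ in turn, we derive in \Rfo{} a clause $E_C$ which
some substitution maps injectively into $C$. It suffices to derive a
clause $E$ with $E\theta\subseteq C$ for some $\theta$. Indeed, while
$\theta$ identifies two literals of $E$, we factor by their mgu $\mu$,
write $\theta=\mu\theta'$, and continue with $E\mu$ and $\theta'$.

In case (i) take $E=C$. In case (ii) take the clause derived for the
premise. In case (iii), rename $E_{C_1}$ and $E_{C_2}$ apart and let
$\theta$ be the union of their substitutions. If $A$ has no preimage in
$E_{C_1}$, take $E=E_{C_1}$, and similarly for $\neg A$ and $E_{C_2}$.
Otherwise resolve upon the two preimages with an mgu $\mu$, and write
$\theta=\mu\theta'$. As the preimages are unique, $\theta'$ maps the
resolvent into $C$.

If the given clauses have at most $w$ literals, then each $C$ causes at
most $2w$ new clauses. Each of these has at most $2w$ literals, and
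each literal has an instance in $C$. This bounds the size. Finally,
$E_C$ is used only where $C$ was used. \qed
\end{proof}

\section{Polynomial simulations}\label{sec:sim}

\begin{theorem}[{\cite[Theorems 1 and 2 and their corollaries]{Egly16}}]
\label{thm:sim}
Both $\Rfo+\Sk$ and $\Rfo+\EPR$ polynomially simulate \qres, \qures{}
and \IR.
\end{theorem}

\begin{proof}
Translate every clause of the given refutation, using
$\tr{\ell^\mu}=\tr{\ell}\mu$ for annotated literals. This increases the
size polynomially. Clauses of the matrix become input clauses, and
\Res{} becomes a step of type (iii). Every other rule becomes the
following operation: \emph{apply an assignment $\tau$ and delete
$p(f_0)$ and $\neg p(f_1)$.}
\begin{itemize}
\item For \Axiom{} in \IR, apply the assignment $\tau$ of the rule to
  the translated clause of the matrix. Exactly the universal literals
  are deleted.
\item For \Inst, use the assignment $\tau$ of the rule. It affects only
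  arguments which are still variables, so
  $\tr{C}\tau=\tr{\inst(\tau,C)}$. Nothing is deleted.
\item For \Red{} from $C\lor[u\neq a]$ to $C$, use $u\mapsto a$. The
  clause $C$ contains no literal over $u$ and no existential variable
  right of $u$, so $\tr{C}$ is unchanged.
\end{itemize}
The operation consists of one step of type (ii) and at most two steps
of type (iii) with the units. We obtain an instance refutation, and
Lemma~\ref{lem:lift} applies. \qed
\end{proof}

\section{Exponential separation}\label{sec:sep}

Let $n\geq3$, and take a variable $t_{ij}=t_{ji}$ for each pair of
distinct indices in $\{1,\ldots,n\}$. The QBF $\Theta_n$ has the prefix
\[
\exists s\,x_1\ldots x_n\ \forall u_1\ldots u_n\ \exists (t_{ij})_{i<j}
\]
and, for $i<j$ and $a,b\in\{0,1\}$, the clauses
\begin{align*}
A_{ij}^{ab}&\colon\quad
  [x_i\neq a]\lor[u_i\neq a]\lor[x_j\neq b]\lor[u_j\neq b]\lor t_{ij},\\
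B&\colon\quad s\lor\textstyle\bigvee_{k<l}\neg t_{kl},\\
G&\colon\quad \neg s\lor u_1\lor\cdots\lor u_n.
\end{align*}
The universal player wins by copying the $x_i$ if $s=0$, and by playing
zeros if $s=1$. Without $s$ and $G$, this is the squared equality
formula of \cite{BBM21}, with a complete graph in place of a complete
bipartite one. The only purpose of $s$ and $G$ is to make a global
substitution $\sigma_v$ useless.

\begin{proposition}\label{prop:upper}
Both translations of $\Theta_n$ have tree refutations in \Rfo{} of size
polynomial in $n$.
\end{proposition}

\begin{proof}
Let $\rho$ replace each $u_i$ by the constant $f_{x_i}$. Then
\[
\tr{A_{ij}^{ab}}\rho=
\tr{\,[x_i\neq a]\lor[x_j\neq b]\,}\lor\tr{t_{ij}}\rho .
\]
Three resolution steps on these four clauses give the unit
$\tr{t_{ij}}\rho$. Resolving these units with $\tr{B}\rho$ leaves
$p(f_s)$. The clause $\tr{G}$ has the instance
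$\neg p(f_s)\lor p(f_0)$, and two more steps give $\Box$. Now apply
Lemma~\ref{lem:lift}. \qed
\end{proof}

\begin{proposition}\label{prop:subst}
In every \IRs{} refutation of $\Theta_n$, the substitution $\sigma_v$
is empty.
\end{proposition}

\begin{proof}
If $\sigma_v$ replaces some $u_i$, then every axiom contains a positive
existential literal, namely $t_{ij}$, $s$ or $u_i\sigma_v$. The rules
\Inst{} and \Res{} preserve the presence of a positive literal, so
$\Box$ cannot be derived. \qed
\end{proof}

It remains to consider the rules in Figs.~\ref{fig:red}
and~\ref{fig:inst}. Note that $t_{ij}$ depends on $u_i$ in every
reduction calculus. For \qdres, apply (D) with $z=t_{ik}$ for a third
index $k$.

The idea of the lower bound is that removing $\neg t_{ij}$ from $B$
commits a clause to values of $u_i$ and $u_j$. The value of $u_i$
cannot be forgotten while some $\neg t_{ik}$ remains. Since all pairs
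occur in $B$, some clause has to store almost all values at once.

\begin{proposition}\label{prop:lower}
Every refutation of $\Theta_n$ by the rules in Fig.~\ref{fig:red}, or
by those in Fig.~\ref{fig:inst}, has at least $2^n/n^2$ clauses.
\end{proposition}

\begin{proof}
For a clause $C$, define $v(C)\in\{0,1\}^n$ by putting $v(C)_i=1$ iff
$C$ contains $\neg u_i$ or a literal $\neg t_{ij}$ whose annotation
maps $u_i$ to $1$. We show that every $\alpha\in\{0,1\}^n$ differs in
at most two positions from $v(C)$ for some clause $C$ of the
refutation. This suffices, because one clause can serve at most
$1+n+\binom n2\leq n^2$ vectors. Fix $\alpha$.

\medskip\noindent
\emph{Satisfied literals.}
An occurrence of a $t$-literal may have a \emph{value at $i$}. In
Fig.~\ref{fig:inst}, this is the value of $u_i$ in its annotation, if
there is one. In Fig.~\ref{fig:red}, the value is $\alpha_i$ if the
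clause contains $[u_i\neq\alpha_i]$, and it is $*$ if the clause
contains $u_i^*$. Otherwise there is no value; in particular, we ignore
$[u_i\neq1-\alpha_i]$. We call exactly the following literals
\emph{satisfied}:
\begin{itemize}
\item literals over $s,x_1,\ldots,x_n$ which are true under $s=0$ and
  $x=\alpha$;
\item $t_{ij}$, if it has the value $\alpha_i$ or $*$ at $i$,
  \emph{and} the value $\alpha_j$ or $*$ at $j$;
\item $\neg t_{ij}$, if it has the value $1-\alpha_i$ or $*$ at $i$,
  \emph{or} the value $1-\alpha_j$ or $*$ at $j$.
\end{itemize}
Thus $t_{ij}$ is read as ``$u_i=\alpha_i$ and $u_j=\alpha_j$'', with
$*$ as a wild card. Every axiom except $B$ has a satisfied literal. For
$G$ it is $\neg s$. For $A_{ij}^{ab}$ it is $t_{ij}$ if
$(a,b)=(\alpha_i,\alpha_j)$, and an $x$-literal otherwise.

\medskip\noindent
\emph{A path from $\Box$ back to $B$.}
Start at $\Box$ and move to a premise until an axiom is reached. At an
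existential pivot, choose the premise with the positive pivot literal
unless that literal is satisfied, in which case choose the other
premise. At a universal pivot $u_i$, choose the premise with
$[u_i\neq1-\alpha_i]$. Each step on this path has two properties.
\begin{itemize}
\item[(a)] \emph{If a non-pivot literal over $t_{ij}$ in the chosen
  premise has a value at $i$, then in the conclusion this value is the
  same or $*$.} In Fig.~\ref{fig:inst}, only \Merge{} changes an
  existing value. In Fig.~\ref{fig:red}, \Red{} cannot remove the
  variable $u_i$ in the presence of $t_{ij}$; and if $u_i$ is the
  pivot, then the chosen premise has no values at $i$.
\item[(b)] \emph{If the pivot is $t_{ij}$ and both pivot literals have
  a value at $i$, then these values are equal and not $*$.} In
  Fig.~\ref{fig:inst}, this is the side condition of \Res. In
  Fig.~\ref{fig:red}, $u_i$ is left of the pivot and cannot be merged.
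\end{itemize}
By (b), the two pivot literals are never both satisfied, so the one in
the chosen premise is not. By (a), any other satisfied literal of that
premise would still be satisfied in the conclusion. By induction from
$\Box$, no clause on the path has a satisfied literal. Hence the path
reaches $B$.

\medskip\noindent
\emph{A clause which reveals $\alpha$.}
Now trace the literals $\neg t_{ij}$ of $B$ along the path towards
$\Box$. Each of them eventually disappears as a pivot literal, and at
most one does so in each step. When the traced $\neg t_{ij}$
disappears, we \emph{mark} the indices $i$ and $j$.

We claim that once $i$ is marked, every remaining traced $\neg t_{ik}$
has a value at $i$. By (a), it suffices to check this directly after
the step which removes $\neg t_{ij}$. By the choice of the path, the
opposite pivot literal $t_{ij}$ is satisfied, so it has a value at $i$.
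In Fig.~\ref{fig:red}, the universal literal providing this value
enters the resolvent, as required. In Fig.~\ref{fig:inst}, the
annotations of the traced literals always have a common domain, since
they start empty, $\inst$ extends their domains alike, and \Merge{}
preserves domains. So either they all have a value at $i$ already, or
the pivot literal $\neg t_{ij}$ has none and \Res{} gives the remaining
ones the value from $t_{ij}$. This proves the claim.

Let $C$ be the first clause, going from $B$, at which at least $n-2$
indices are marked. A step marks at most two indices, so some index $k$
is still unmarked. For every marked $i$, the traced $\neg t_{ik}$ is
therefore still in $C$, and it has a value at $i$. As $C$ has no
satisfied literal, every literal $\neg t_{ij}$ in $C$ with a value at
$i$ has the value $\alpha_i$ there. Hence $v(C)_i=\alpha_i$ for all
marked $i$. \qed
\end{proof}

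Propositions~\ref{prop:upper}--\ref{prop:lower} together give the
separation.

\begin{theorem}[{\cite[Theorem 3]{Egly16}}]\label{thm:sep}
Let $\mathcal T$ be either \Sk{} or \EPR. Then tree $\Rfo+\mathcal T$
is not polynomially simulated by any of \qures, \ldqres, \ldqures,
\ldqupres, \qdres, \IR, \IRs{} and \IRM, and hence not by \qres.
\end{theorem}

\section{Conclusion}\label{sec:concl}

First-order resolution simulates \qures{} and \IR{} because their
quantifier rules are all the same operation, the substitution of truth
constants. Its exponential advantage already appears when the universal
player merely has to copy $n$ bits. First-order resolution substitutes
names for these bits, whereas the QBF calculi have to enumerate their
values. No hard propositional formula is involved.

\medskip
\noindent
\emph{Open problem:} Egly also compares the two translations with each
other \cite[Theorem~4]{Egly16}, again by means of Haken's theorem. We
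have not treated that separate result. Placing an unused universal
quantifier in front of $\Theta_n$ removes the constants $f_{x_i}$ from
the EPR translation. We do not know whether this makes the formulas
hard for $\Rfo+\EPR$. The proof of Proposition~\ref{prop:lower} does
not apply, because \Rfo{} can resolve $p(u_i)$ with $\neg p(u_j)$ for
$i\neq j$.

\end{document}
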